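\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cBP}{\mathrm{cBP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Counting colored Birch and Tverberg\\ partitions with a ray}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012, Hell proved evenness and three lower bounds for the number of colored Birch partitions, and transferred them to colored Tverberg partitions. We give a short proof of these results. Evenness is one double count, and a greedy choice turns evenness into a single lower bound. This bound implies the three known ones. For colored Birch partitions it is attained in every dimension and for every number of blocks.
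\end{abstract}

\section{Introduction}\label{sec-intro}

By a theorem of Tverberg~\cite{tverberg} from 1966, $(d+1)(r-1)+1$ points in $\R^d$ can always be split into $r$ blocks with intersecting convex hulls; B\'ar\'any \& Sober\'on~\cite{survey} survey the subject. In the colored versions, which begin with B\'ar\'any \& Larman~\cite{bl}, the blocks have to be {\it rainbow}: no two points of a block share a color. The following version was found by Blagojevi\'c, Matschke \& Ziegler in 2009.

\begin{thm}[\cite{bmz}]\label{thm-bmz}
Let $r$ be a prime, $d\geq1$, and $N=(d+1)(r-1)$. Color the vertices of the simplex $\Delta_N$ so that each of the colors $0,\ldots,d$ is used $r-1$ times, and the color $d+1$ once. Then every continuous map $f:\Delta_N\to\R^d$ sends some $r$ pairwise disjoint rainbow faces to sets with a common point.
\end{thm}

We only consider affine maps $f$, which we identify with lists of $N+1$ colored points in $\R^d$. A {\it colored Tverberg partition} is an unordered partition of these points into $r$ rainbow blocks whose convex hulls meet. We write $T(f)$ for the number of such partitions.

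Without colors, Sierksma's conjecture predicts at least $((r-1)!)^d$ partitions. Lower bounds are due to Vu\v{c}i\'c \& \v{Z}ivaljevi\'c~\cite{vz} for primes, to Hell~\cite{hell07,hell08} for prime powers and for arbitrary $r$, and recently to Blagojevi\'c \& Blagojevi\'c~\cite{bb}. With colors, the first bounds were obtained by Hell~\cite{hell14}. The purpose of this note is to give {\it a short proof of the results of~\cite{hell14}, in a stronger form.}

\medskip
{\it Observation.}
Points in $\R^d$ are in {\it general position} if any $d+1$ or fewer of them are affinely independent. We call $f$ {\it generic} if its points are in {\it strong} general position. This means that, in addition, the affine hulls of pairwise disjoint non-empty subsets intersect in a flat whose codimension is the sum of their codimensions if this sum is at most $d$, and do not intersect otherwise. Generic maps are dense; see Perles \& Sigron~\cite[Sect.~3]{ps}.

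Let $f$ be generic, and let $B_1,\ldots,B_r$ be disjoint sets of its points whose convex hulls meet. Since $r(d+1)-(N+1)=d$, we have
\[ d\;\leq\;\sum_{i=1}^r(d+1-|B_i|)\;\leq\;\sum_{i=1}^r\codim\aff B_i\;\leq\; d. \]
So equality holds throughout: all points are used, and no block has more than $d+1$ points. Moreover, there are at most $d$ {\it small} blocks, that is, blocks with at most $d$ points, and their affine hulls meet in a single point $p$. The remaining blocks, at least $r-d$ in number, span $d$-simplices containing $p$.

\medskip
These simplices motivate Hell's definition. Let $X\subset\R^d$ consist of $k$ points of each of the colors $0,\ldots,d$, and let $p\notin X$ be a further point. A {\it colored Birch partition} of $X$ is an unordered partition into $k$ rainbow sets of size $d+1$, each with $p$ in its convex hull. Their number is denoted by $\cBP_k(X)$. Put
\[ \ell_d(k)=\prod_{i=1}^{k}\left\lceil\frac{i}{d+1}\right\rceil, \]
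with $\ell_d(k)=1$ for $k\leq0$. We can now state the main results.

\begin{thm}\label{thm-birch}
Let $d,k\geq1$, and let $X$ and $p$ be as above, with $X\cup\{p\}$ in general position. Then:
\begin{enumerate}[\rm (i)]
\item If $k\geq d+2$, then $\cBP_k(X)$ is even.
\item If $\cBP_k(X)>0$, then $\cBP_k(X)\geq\ell_d(k)$.
\end{enumerate}
\end{thm}

Property~(i) is Property~(i) of~\cite[Thm~2]{hell14}. The other three properties there are the lower bounds on the right-hand sides of
\begin{equation}\label{eq-cases}
\begin{aligned}
\ell_1(k)&=\lceil k/2\rceil!\cdot\lfloor k/2\rfloor!\,,\\
\ell_2(k)&\geq 8\cdot3^{k-6} &&\text{for } k\geq6,\\
\ell_d(k)&\geq 2^{k-d-1} &&\text{for } k\geq d+2.
\end{aligned}
\end{equation}
All three lines can be read off from the factors of $\ell_d(k)$, which are $d+1$ ones, then $d+1$ twos, then $d+1$ threes, and so on.

\begin{thm}\label{thm-tverberg}
Let $d\geq1$ and $r\geq2$, and let $f:\Delta_N\to\R^d$ be affine, with $N$ and the coloring as in Theorem~\ref{thm-bmz}. Then:
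\begin{enumerate}[\rm (i)]
\item If $f$ is generic and $r\geq2d+2$, then $T(f)$ is even.
\item If $r$ is prime, then $T(f)\geq\ell_d(r-d)$. The same bound holds for arbitrary $r$ if $f$ is generic and $T(f)>0$.
\end{enumerate}
\end{thm}

Putting $k=r-d$ in~\eqref{eq-cases} gives the three lower bounds of~\cite[Thm~3]{hell14}. Genericity is not written into that theorem, but its proof relies on the structure described in the Observation. For evenness, the assumption cannot be dropped; see Proposition~\ref{prop-odd}.

The only earlier proof of evenness known to us is Hell's. It moves the points one at a time, and controls the wall crossings by $d$ nested reductions that end in a parity lemma of Deza et al.~\cite{dhst}. The three lower bounds are then treated separately. Our proof of Theorem~\ref{thm-birch} leaves the points where they are, quotes no other result, and has no case distinctions.

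Several ingredients are borrowed. Testing whether a point lies in a simplex by counting the crossings of a ray is classical. It expresses the simplices containing $p$ as a coboundary modulo~$2$, a point of view familiar from Gromov's selection method~\cite{mw} and from octahedral systems~\cite{dms}. The cancellation in our double count is akin to the vanishing of Cayley's first hyperdeterminant on tensors of small slice rank; compare~\cite{ay}. Lemma~\ref{lem-greedy} adapts the usual greedy search for an acyclic set in a digraph of small out-degree. The induction over the blocks through one point, and the passage from Birch to Tverberg partitions, are Hell's~\cite{hell08,hell14}.

Sections~\ref{sec-birch} and~\ref{sec-tverberg} contain the proofs of Theorems~\ref{thm-birch} and~\ref{thm-tverberg}. Section~\ref{sec-rem}, which is not needed for them, shows that Theorem~\ref{thm-birch} is sharp and discusses genericity.

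\section{Proof of Theorem~\ref{thm-birch}}\label{sec-birch}

We begin with evenness, and then deduce the lower bound from it. In this section, a {\it block} is a rainbow subset of $X$ of size $d+1$, and a {\it facet} is a rainbow subset of size $d$.

\begin{proof}[Proof of Property~(i)]
Fix a ray $R$ that starts at $p$ and lies in none of the finitely many hyperplanes spanned by $p$ and $d-1$ points of $X$. Call a facet {\it pierced} if its convex hull meets $R$. For a block $B$, general position and the choice of $R$ ensure that $R$ meets the boundary of the simplex $\conv B$ only transversally, and only in relative interiors of its $(d-1)$-faces. If $R$ starts inside the simplex, it leaves once. Otherwise it misses the simplex, or enters once and leaves once. Hence
\begin{equation}\label{eq-ray}
\text{$B$ contains one pierced facet if $p\in\conv B$, and zero or two otherwise.}
\end{equation}

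We count the pairs $(\mathcal B,\mathcal F)$, where $\mathcal B$ is any partition of $X$ into $k$ blocks, and $\mathcal F$ consists of one pierced facet from each block of $\mathcal B$.

Fix $\mathcal B$. By~\eqref{eq-ray}, there is exactly one choice for $\mathcal F$ if $\mathcal B$ is a colored Birch partition, and an even number of choices otherwise. So the number of pairs has the parity of $\cBP_k(X)$.

Now fix a family $\mathcal F$ of $k$ disjoint pierced facets, and let $k_j$ of them miss the color $j$. Then exactly $k_j$ points of color $j$ are not covered by $\mathcal F$. Choosing $\mathcal B$ amounts to matching these points with those $k_j$ facets, for every $j$. Therefore
\[ \cBP_k(X)\;\equiv\;\sum_{\mathcal F}k_0!\,k_1!\cdots k_d!\pmod 2. \]
As $k_0+\cdots+k_d=k\geq d+2$, every summand has some $k_j\geq2$, and is even.
\end{proof}

Call a block {\it usable} if it belongs to some colored Birch partition of $X$.

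\begin{lem}\label{lem-greedy}
If $\cBP_k(X)>0$, then some point of $X$ lies in at least $k/(d+1)$ usable blocks.
\end{lem}

\begin{proof}
Suppose that every point lies in at most $m$ usable blocks, where $m(d+1)<k$. Fix a colored Birch partition $\mathcal B$. For $i=1,\ldots,d+2$, perform the following round.
\begin{quote}
Choose a block $B_i\in\mathcal B$ that has not been struck out, and a point $x_i\in B_i$. Strike out $B_i$. For each usable block $U\neq B_i$ containing $x_i$, also strike out one block of $\mathcal B\setminus\{B_i\}$ that meets $U$ (possibly one that was struck out before).
\end{quote}
Since $B_i$ is itself usable, a round strikes out at most $m$ blocks. So all $d+2$ rounds can be carried out.

The set $B_1\cup\cdots\cup B_{d+2}$ has the colored Birch partition $\{B_1,\ldots,B_{d+2}\}$, and by Property~(i) it has a second one, $\mathcal B'$. The blocks of $\mathcal B'$ are usable, because the other blocks of $\mathcal B$ complete $\mathcal B'$ to a colored Birch partition of $X$. Let $i$ be the first index with $B_i\notin\mathcal B'$, and let $U\in\mathcal B'$ contain $x_i$. Then $U\neq B_i$ and $U\subset B_i\cup\cdots\cup B_{d+2}$. So the block struck out for $U$ in round $i$ is one of $B_{i+1},\ldots,B_{d+2}$. This is impossible, as these were chosen in later rounds.
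\end{proof}

\begin{proof}[Proof of Property~(ii)]
We use induction on $k$, the case $k=1$ being trivial. By Lemma~\ref{lem-greedy}, some point lies in at least $\lceil k/(d+1)\rceil$ usable blocks $U$. For each of them, $X\setminus U$ has a colored Birch partition, hence at least $\ell_d(k-1)$ many. Different choices of $U$ give different partitions of $X$, so
\[ \cBP_k(X)\geq\left\lceil\frac{k}{d+1}\right\rceil\ell_d(k-1)=\ell_d(k).\qedhere \]
\end{proof}

\begin{rem}
Without colors, every family $\mathcal F$ has $k!$ completions, and two rounds suffice in Lemma~\ref{lem-greedy}. This recovers the result of~\cite{hell08}: for $k\geq2$, the number of uncolored Birch partitions is even, and either zero or at least $k!$.
\end{rem}

\section{Proof of Theorem~\ref{thm-tverberg}}\label{sec-tverberg}

\begin{proof}
First let $f$ be generic, and sort its colored Tverberg partitions into classes according to their sets of small blocks. Consider the class of a partition $\mathcal B$. By the Observation, the small blocks determine the common point $p$, and the other points form a set $Y$ of size $k(d+1)$, where $k\geq r-d$. The point $p$ is not in the affine hull of $d$ or fewer points of $Y$, since together with the small blocks the codimensions would add up to more than $d$. Thus $p\notin Y$, and $Y\cup\{p\}$ is in general position.

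Let $z$ be the point of color $d+1$. If $z\in Y$, then its block in $\mathcal B$ misses exactly one color $j\leq d$, and we recolor $z$ with $j$. This does not change which partitions of $Y$ into $(d+1)$-sets are rainbow. Indeed, in a partition that is rainbow for the old colors, the $k-1$ blocks avoiding $z$ use up all $k-1$ old points of color $j$; the converse is clear.

Now $Y$ has $k$ points of each of the colors $0,\ldots,d$, and the members of the class correspond bijectively to the colored Birch partitions of $Y$ for the point $p$. By Theorem~\ref{thm-birch}, the class has at least $\ell_d(k)\geq\ell_d(r-d)$ members (trivially so if $k=0$). If $r\geq2d+2$, then $k\geq d+2$, so every class has even size. This proves both properties for generic $f$ with $T(f)>0$, and Property~(i) is trivial if $T(f)=0$.

Finally, let $r$ be prime and $f$ arbitrary. Compact sets without a common point keep this property under small perturbations. So $T(f)\geq T(g)$ for a generic $g$ close enough to $f$. Theorem~\ref{thm-bmz} and the Observation give $T(g)>0$, and hence $T(g)\geq\ell_d(r-d)$.
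\end{proof}

\section{Remarks}\label{sec-rem}

We close with two configurations. The first one is minimal for colored Birch partitions.

\begin{prop}\label{prop-sharp}
For all $d,k\geq1$, there are $X$ and $p$ as in Theorem~\ref{thm-birch} with $\cBP_k(X)=\ell_d(k)$.
\end{prop}

\begin{proof}
Let $p$ be the origin of $\R^{d-1}\times\R$, and let $u_1,\ldots,u_d$ be the vertices of a simplex in $\R^{d-1}$ with barycenter $0$. For $1\leq i\leq k$, take the labeled points
\[ x_{i,t}=(u_t,-i)\ \ (1\leq t<d),\qquad x_{i,d}=\bigl(u_d,(d-1)i+\tfrac12\bigr),\qquad y_i=(0,-1), \]
and put $F_i=\{x_{i,1},\ldots,x_{i,d}\}$. We first determine the uncolored Birch partitions.

A convex combination equal to $p$ puts the same total weight on the points above each $u_t$, and this weight is positive as $y_i\neq p$. So every block of a Birch partition has exactly one point above each $u_t$, and is of the form $\{x_{i_1,1},\ldots,x_{i_d,d},y_j\}$. The convex hull of such a set meets the vertical axis in the segment between the heights $-1$ and
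\[ \tfrac1d\bigl((d-1)i_d+\tfrac12-i_1-\cdots-i_{d-1}\bigr). \]
It therefore contains $p$ if and only if $i_1+\cdots+i_{d-1}\leq(d-1)i_d$, and then $p$ is an interior point. Applying this to $i_d=1,2,\ldots,k$ in turn, we see that the Birch partitions are exactly $\{F_i\cup\{y_{\pi(i)}\}:1\leq i\leq k\}$, for the permutations $\pi$ of $\{1,\ldots,k\}$. This remains true after a small perturbation into general position.

Give $y_i$ the color $i$ modulo $d+1$, and give the other $d$ colors to the points of $F_i$. The partition for $\pi$ is rainbow if and only if $\pi$ preserves residues modulo $d+1$. There are $\ell_d(k)$ such permutations, since $i$ is the $\lceil i/(d+1)\rceil$-th member of its residue class.
\end{proof}

As $\ell_d(d+1)=1$, the condition $k\geq d+2$ for evenness is sharp in every dimension; in~\cite{hell14} this was noted for $d=2,3,4$. The table compares the bounds of that paper with the true minimum in the plane. The two agree for $k\leq9$, the range covered by Hell's computer experiments, and differ afterwards.

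\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\\hline
Bound of~\cite{hell14} & 2 & 4 & 8 & 24 & 72 & 216 & 648 & 1944 & 5832\\\hline
Minimum $\ell_2(k)$ & 2 & 4 & 8 & 24 & 72 & 216 & 864 & 3456 & 13824\\\hline
\end{tabular}
\end{center}

We do not claim that the bound of Theorem~\ref{thm-tverberg} is sharp. The second configuration shows that the evenness in that theorem fails without genericity, even for prime $r$.

\begin{prop}\label{prop-odd}
For $d=2$ and $r=7$, there is an affine map $f$ with $T(f)$ odd.
\end{prop}

\begin{proof}
Put the point $z$ of color $3$ at the origin. For $s=0,1,2$, let {\it sector} $s$ consist of the three rays at angles $120s-30$, $120s$, and $120s+30$ degrees. On each of these rays, place one point of color $s$ and one of color $s+1$ modulo~$3$. Three lines through the origin carry four of these $18$ points each. The open half-plane centered at the direction $120s$ contains only the six points of sector $s$. These three half-planes cover $\R^2\setminus\{0\}$, so the convex hulls of seven disjoint blocks can only meet at the origin.

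A {\it core} is a rainbow set avoiding $z$ that has the origin in the relative interior of its convex hull. It is a pair on opposite rays, a collinear triple on opposite rays, or a {\it triangle}, which has one point in each sector and no two points on opposite rays. A rainbow set avoiding $z$ contains one or three cores if the origin is in its convex hull, and none otherwise. So, modulo~$2$, we may count the partitions together with a choice of a core in each of the six blocks avoiding $z$. Six disjoint cores, of which $m_j$ miss the color $j$, extend to such a partition in $\prod_{j=0}^2(m_j+1)!$ ways: the $m_j$ leftover points of color $j$ go to distinct places among these $m_j$ cores and the block of $z$. Hence $T(f)$ has the parity of the number of partitions of the $18$ points into six cores of size three.

If such a partition contains a collinear triple, consider the first of the three lines that carries one. The fourth point $y$ of this line lies in a triangle. So does the point $y'$ of the same color on the middle ray of the sector of $y$. Exchanging $y$ and $y'$ turns both triangles into triangles again, so these partitions cancel in pairs.

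It remains to count the partitions into triangles. A triangle either uses the color $s$ in sector $s$ for all $s$, or the color $s+1$ for all $s$. This splits the problem into two independent ones. In each, nine points have to be divided into three triples that meet every sector and contain none of the three opposite pairs. By inclusion--exclusion, there are $36-3\cdot12+3\cdot4-1=11$ ways to do so. Thus $T(f)\equiv11^2\equiv1\pmod2$.
\end{proof}

\end{document}
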